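\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Risk}{\operatorname{Risk}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Global testing under sparse alternatives:\\ the detection boundary for an arbitrary design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We test the global null in a Gaussian linear model against $S$ nonzero coefficients with random positions and random signs. Arias-Castro, Cand\`es and Plan found the detection boundary for nearly orthogonal designs and asked for the boundary of a given sequence of designs. We answer this question with no condition on the design, the sparsity level or the law of the effect sizes. Let $\delta$ be the total variation distance between the null and the alternative with a single effect. All tests are asymptotically powerless if and only if $S\delta\to0$. When $S\to\infty$, a powerful test exists if and only if $S\delta\to\infty$, and one such test is computed in $O(np)$ operations. A version that knows neither the number nor the size of the effects loses only a power of $\log p$. It follows that the orthogonal design is least favorable up to a constant, so that signals above the Ingster--Donoho--Jin boundary can be detected under every design. For weakly correlated designs we give a necessary and sufficient condition for that boundary to be exact.
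\end{abstract}

\section{Introduction}

\subsection{Testing the global null}

Before asking which covariates affect a response, one usually wants to know whether any of them does. In the linear model
\begin{equation}\label{model}
y=X\beta+z,\qquad X\in\R^{n\times p},\qquad z\sim\mathcal N(0,I_n),
\end{equation}
this is the problem of testing $\beta=0$. When only a few coefficients can be nonzero and the columns of $X$ are orthogonal, the smallest detectable signal is known with its exact constant. Genetic markers in linkage and waveforms in an overcomplete dictionary are far from orthogonal, however. Their correlation makes the noise dependent, but it also lets each effect show up in many covariates. We determine the net result for every $X$.

\subsection{This paper}

The design is fixed and known, and its columns $x_1,\dots,x_p$ have unit norm. Nothing else is assumed about it. Let $G$ be a symmetric distribution on $\R$, not concentrated at $0$, and let $1\le S\le p$. Under the prior $\pi(S,G)$, the vector $\beta$ has $S$ coordinates chosen uniformly without replacement and filled with independent draws from $G$. The other coordinates vanish. Two cases were studied in \cite{ACP}:
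\begin{enumerate}
\item[(1)] the \emph{sparse fixed effects model} (SFEM), where $G$ is uniform on $\{-A,A\}$;
\item[(2)] the \emph{sparse random effects model} (SREM), where $G=\mathcal N(0,\tau^2)$.
\end{enumerate}
The risk of a test is its type I error plus its type II error averaged over the prior, and $\Risk^*$ is the smallest possible risk. A sequence of tests is \emph{powerful} if its risk tends to $0$, and \emph{powerless} if the lower limit of its risk is at least $1$. In asymptotic statements, $n$, $X$, $S$ and $G$ may all vary with $p$.

\subsection{Prior work}

Write $S=p^{1-\alpha}$ and, for $\alpha>1/2$, put
\[
\rho^*(\alpha)=\begin{cases}\alpha-1/2,&\alpha<3/4,\\ (1-\sqrt{1-\alpha})^2,&\alpha\ge3/4,\end{cases}
\qquad \rho^*_{\rm rand}(\alpha)=\sqrt{\alpha/(1-\alpha)}.
\]
For orthogonal designs and $A=\sqrt{2r\log p}$, the boundary in SFEM is $r=\rho^*(\alpha)$, by work of Ingster \cite{Ing} and of Donoho and Jin \cite{DJ}. The boundary in SREM is $\tau=\rho^*_{\rm rand}(\alpha)$ \cite[Theorem~1]{ACP}. Hall and Jin \cite{HJ} treated correlated noise with rapidly decaying correlations.

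Arias-Castro, Cand\`es and Plan \cite{ACP} extended both boundaries to designs in which each column has correlation above $\gamma$ with at most $\Delta=p^{o(1)}$ columns, and no two columns are too close. Their lower bound requires $\gamma S(\log p)^4\to0$. Their upper bound, proved with the higher criticism for random supports and signs, requires $\gamma^2S(\log p)^3\to0$ among other conditions. Its adaptive version requires $\gamma\le p^{-1/2+o(1)}$. They left the boundary for a general sequence of designs as an open problem.

Ingster, Tsybakov and Verzelen \cite{ITV} obtained the boundary for Gaussian designs, with the exact constant when $S\log p=o(\sqrt n)$. Their lower bound extends to fixed designs whose correlations are all $o(1/\log p)$ and have moments like those of a random design. Later work gives nonasymptotic rates for Gaussian designs \cite{CCCTW}, exponents of the risk for orthogonal and isotropic sub-Gaussian designs \cite{MS}, and minimax rates for equicorrelated and grouped noise \cite{KG}. Under arbitrary correlation, Jin, Ke and Wang \cite{JKW} use the Gaussian correlation inequality to control type I errors. We know of no earlier detection boundary that holds for all designs.

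\subsection{Our contributions}

Define
\begin{equation}\label{Fdef}
f(u)=\int e^{bu-b^2/2}\,G(db),\qquad F(y)=\frac1p\sum_{j=1}^pf(x_j^Ty),\qquad \delta=\delta(X,G)=\frac12\E|F(z)-1|.
\end{equation}
In SFEM, $f(u)=e^{-A^2/2}\cosh(Au)$. The statistic $F$ is the likelihood ratio for \emph{one} effect, and $\delta$ is the corresponding total variation distance. Our main result is that $S$ effects can be detected exactly when $S\delta$ is large. Moreover, $F$ itself detects them. Averages of marginal likelihood ratios are familiar in the independent case \cite{Ing,Wal}; the new point is that this one is optimal under every design.

The lower bound is essentially a triangle inequality, because adding an effect convolves the law of $y$. The difficulty is to show that this inequality can be reversed. We view $X\beta$ as a random walk with $S$ steps. We then show that $-\log\P(F(z+v)\le1-\delta/2)$, as a function of the position $v$, increases on average by at least a constant times $\delta$ at every step, wherever the walk is.

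\subsection{Organization of the paper}

Section~\ref{secgen} states the results for general designs. Section~\ref{secweak} makes them explicit for weakly correlated designs, and Section~\ref{secspecial} gives examples. Section~\ref{secdisc} lists what remains open. The proofs are in the Appendix.

\subsection{Notation}

The letters $c,C$ denote positive numerical constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. We write $\P_0$ for the law of $z$. The variable $\zeta$ is standard normal, with distribution function $\Phi=1-\bar\Phi$, and $b,b'$ are independent draws from $G$. The Gram matrix is $\Sigma=X^TX=(\sigma_{jk})$, and
\[
\bar\gamma=\|\Sigma\|_F/p\ \ge\ p^{-1/2}
\]
is the root mean square correlation.

\section{General designs}\label{secgen}

\subsection{Lower bound on the detectability threshold}

\begin{theorem}\label{thmlb}
For all $X$, $G$ and $S$, we have $\Risk^*\ge1-CS\delta$. If $S\to\infty$ and $S\delta$ stays bounded, then $\liminf\Risk^*>0$.
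\end{theorem}

Being a bound on a Bayes risk, this also bounds the worst-case risk.

\subsection{Upper bound on the detectability threshold}

\begin{theorem}\label{thmub}
For all $X$, $G$ and $S$,
\[
\Risk^*\le1-c\min(1,S\delta)\qquad\text{and}\qquad \Risk^*\le C(S\delta)^{-c}.
\]
\end{theorem}

The two theorems together give the boundary.

\begin{cor}\label{cormain}
We have $1-\Risk^*\asymp\min(1,S\delta)$. Along any sequence of designs, all tests are powerless if and only if $S\delta\to0$. If $S\to\infty$, a powerful sequence of tests exists if and only if $S\delta\to\infty$.
\end{cor}

The criterion is easy to evaluate for a given matrix. Indeed $\delta$ is the mean of $(1-F(z))_+$, whose standard deviation is at most $C\delta$ by Lemma~\ref{lemtail}. A number of simulations independent of $n$ and $p$ therefore gives $\delta$ to any fixed relative accuracy.

We turn to explicit tests, and allow the effects to be larger and more numerous than specified. Under $\pi(S,G)$ we can write $\beta=\sum_{i\le S}\epsilon_i|b_i|e_{j_i}$, where the $\epsilon_i$ are uniform signs and $e_j$ is the $j$th coordinate vector. A prior \emph{dominates} $\pi(S,G)$ if it is the law of
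\[
\beta_0+\sum_{i\le S}\epsilon_iB_ie_{j_i},\qquad B_i\ge|b_i|,
\]
where the signs are independent of all the other variables. This covers the alternative of \cite{ACP} with at least $S$ coefficients of size at least $A$, random support and random signs.

\begin{theorem}\label{thmtest}
For $M\ge1$, the test that rejects when $F(y)>1+M\delta$ has type I error at most $1/M$. For each $\eta>0$ there is a constant $C_\eta$, depending only on $\eta$, with the following property. If $S\delta\ge C_\eta M^3$, then the type II error is at most $\eta$ under every prior dominating $\pi(S,G)$.
\end{theorem}

With $M=(S\delta)^{1/4}$, this test is powerful whenever $S\delta\to\infty$. The statistic does not involve $S$, but it does involve $G$. To remove this dependence, let $F_a$ and $\delta(a)$ be the quantities (\ref{Fdef}) in SFEM with amplitude $a$. The function $\delta(a)$ is continuous, vanishes at $0$ and tends to $1$ at infinity. Let $a_k$ be the smallest solution of $\delta(a)=2^{-k}$. The \emph{adaptive test} rejects when
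\[
F_{a_k}(y)>1+2^{-k}(\log p)^2\quad\text{for some }1\le k\le\lceil\log_2p\rceil .
\]
It depends on the design only.

\begin{theorem}\label{thmadapt}
If $S\,\delta(X,G)\ge(\log p)^8$, the adaptive test is powerful under every prior dominating $\pi(S,G)$.
\end{theorem}

\subsection{Comparison with orthogonal designs}

\begin{theorem}\label{thmortho}
For all $X$ and $G$, we have $\delta(X,G)\ge c\,\delta(I_p,G)$. Consequently, for $S=p^{1-\alpha}$ with $\alpha\in(1/2,1)$, the adaptive test is powerful along \emph{every} sequence of designs
\begin{itemize}
\item in SFEM, if $A=\sqrt{2r\log p}$ with $r>\rho^*(\alpha)$ fixed;
\item in SREM, if $\tau>\rho^*_{\rm rand}(\alpha)$ is fixed.
\end{itemize}
\end{theorem}

Thus the thresholds in Theorems 3 and 4 of \cite{ACP} are attained with none of their assumptions on $\gamma$ and $\Delta$, by a different test. The design may have repeated columns, or even a single row.

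For small effects, $\delta$ has a closed form.

\begin{prp}\label{prpdense}
For every design, $\delta\ge c\,\bar\gamma\,\E\min(1,b^2)$. In SFEM with $A\le1$ we have $\delta\asymp A^2\bar\gamma$, and in SREM with $\tau^2\le1/2$ we have $\delta\asymp\tau^2\bar\gamma$.

Hence, in SFEM with $S=p^{1-\alpha}$ and $\alpha\le1/2$, all tests are powerless if and only if $A^2S\bar\gamma\to0$. If $\alpha<1/2$, a powerful sequence of tests exists if and only if $A^2S\bar\gamma\to\infty$. The same holds in SREM with $\tau$ in place of $A$.
\end{prp}

Proposition 2 of \cite{ACP} gives the sufficient condition $A^2S(p^{-1/2}+\gamma\log p)\to0$ when $\Delta=1$, and the logarithm is removed in \cite{ITV}. Proposition~\ref{prpdense} replaces the largest correlation by the root mean square and supplies the converse.

\section{Weakly correlated designs}\label{secweak}

We now ask when $\rho^*$ is the exact boundary. Suppose that for each $j$ at most $\Delta$ indices $k$ satisfy $|\sigma_{jk}|>\gamma$. We put no restriction on these exceptional correlations.

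\begin{theorem}\label{thmweak}
Let $S=p^{1-\alpha}$ with $\alpha\in(1/2,1]$, and let $\Delta=p^{o(1)}$.
\begin{itemize}
\item In SFEM, let $\gamma=O(1/\log p)$ and $A=\sqrt{2r\log p}$ with $0<r<\rho^*(\alpha)$ fixed. All tests are powerless if and only if $S\bar\gamma\log p\to0$.
\item In SREM, let $\gamma\to0$ and let $0<\tau<\rho^*_{\rm rand}(\alpha)$ be fixed. All tests are powerless if and only if $S\bar\gamma\to0$.
\end{itemize}
In both cases, if $\alpha<1$, a powerful sequence of tests exists if and only if the same quantity tends to infinity.
\end{theorem}

Since $\bar\gamma\le\gamma+\sqrt{\Delta/p}$, this contains Theorem 2 of \cite{ACP}. There $\gamma$ has to be polynomially small when $\alpha<1$. Here it need only be logarithmically small, and the remaining condition is necessary.

\section{Some special designs}\label{secspecial}

We work in SFEM with $\alpha\in(1/2,1)$.

\emph{Long-range dependence.} Let $\sigma_{jk}=(1+|j-k|)^{-a}$ with $a>0$, which is a correlation matrix by P\'olya's criterion. The lower bound of \cite{ACP} applies for no value of $a$. Theorem~\ref{thmweak} applies for every $a$, with $\gamma=1/\log p$. Here $\bar\gamma$ is of order $p^{-a}$ if $a<1/2$, and is $p^{-1/2+o(1)}$ otherwise. So the boundary is $r=\rho^*(\alpha)$ if $a>1-\alpha$. If $a\le1-\alpha$, Proposition~\ref{prpdense} shows that the critical value of $A^2$ drops to the order $p^{a-(1-\alpha)}$.

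\emph{Gaussian designs.} Suppose that the columns are independent and uniform on the sphere, and that $n\ge(\log p)^3$. With high probability we may take $\gamma=O(1/\log p)$ and $\Delta=1$. Also $\bar\gamma^2$ is of order $1/n+1/p$ in probability. Theorem~\ref{thmweak} returns the condition $S\log p=o(\sqrt n)$ of \cite{ITV}.

\emph{Constant correlation.} If all off-diagonal entries equal a fixed $\sigma>0$, then $\bar\gamma\ge\sigma$, and the critical value of $A^2$ is of order $1/S$. The direction common to all columns reveals $\sum_j\beta_j$. The much higher threshold in Theorem 6 of \cite{ACP} should therefore be read in the worst-case sense, where this sum can be made to vanish.

\section{Discussion}\label{secdisc}

Corollary~\ref{cormain} settles the problem of \cite{ACP} under the priors used there. Some assumption on the signs is unavoidable. If the columns sum to zero and all $p$ coefficients equal $A$, then $X\beta=0$ however large $A$ is.

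Several questions remain. We have not determined the boundary for a general design when the signs are random but the support is chosen by an adversary. We do not know how much of the logarithmic loss in Theorem~\ref{thmadapt} is necessary, or whether the higher criticism itself is optimal for all designs. Finally, we have assumed that the noise variance is known.

\appendix
\section{Proofs}

\subsection{Tools}

All convex sets are closed, and \emph{symmetric} means $K=-K$. We use the following known results.

\begin{enumerate}
\item[(T1)] \emph{Ehrhard's inequality} \cite{Ehr}. For convex $K,L$ and $\lambda\in[0,1]$,
\[
\Phi^{-1}\P_0(\lambda K+(1-\lambda)L)\ge\lambda\Phi^{-1}\P_0(K)+(1-\lambda)\Phi^{-1}\P_0(L).
\]
In particular $v\mapsto\P(z+v\in K)$ is log-concave. For symmetric $K$ it is even, and hence largest at $v=0$ (Anderson's inequality).

\item[(T2)] \emph{Royen's inequality} \cite{Roy}. For symmetric convex $K,L$, we have $\P_0(K\cap L)\ge\P_0(K)\P_0(L)$. Integrating over level sets gives $\E\prod g_i(z)\ge\prod\E g_i(z)$ for even log-concave functions $g_i$.

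\item[(T3)] \emph{The Nakamura--Tsuji inequality} \cite[Theorem~1.1]{NT}. The inequality $\P_0(K\cap L)\ge\P_0(K)\P_0(L)$ also holds for convex sets with the same Gaussian barycenter $\E[z\mid z\in K]=\E[z\mid z\in L]$. We need this only for the tests of Theorems \ref{thmtest} and \ref{thmadapt}.

\item[(T4)] \emph{L\'evy's inequality and the contraction principle} \cite[Proposition~2.3 and Theorem~4.4]{LT}. Let $K$ be symmetric and convex. For independent symmetric summands, the probability that some partial sum lies outside $K$ is at most twice the probability that the full sum does. For uniform signs $\epsilon_i$ and $a_i\in[0,1]$, we have $\P(\sum a_i\epsilon_iv_i\notin K)\le2\P(\sum\epsilon_iv_i\notin K)$.

\item[(T5)] \emph{Kleitman's theorem} \cite{Kle}. If $v_1,\dots,v_N$ lie outside a symmetric convex set $K$, then for every $w$,
\[
\P\Bigl(w+\sum\epsilon_iv_i\in K\Bigr)\le2^{-N}\binom N{\lfloor N/2\rfloor}\le(N+1)^{-1/2}.
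\]
\end{enumerate}
The last two items are usually stated for the unit ball of a norm, and the general case follows by approximating $K$.

Suppose that $U_1,\dots,U_m$ are independent and symmetric, and that each lies outside $K$ with probability at least $1/4$. The number $N$ of them outside $K$ satisfies $\E(N+1)^{-1}\le4/(m+1)$. Conditioning on the $U_i$ up to sign, (T5) gives
\begin{equation}\label{kleit}
\P(w+U_1+\dots+U_m\in K)\le2(m+1)^{-1/2}.
\end{equation}

\subsection{One effect, and the proof of Theorem \ref{thmlb}}

Let $\ell_\theta(y)=\exp(\ip\theta y-\|\theta\|^2/2)$. For a finite symmetric measure $\nu$ on $\R^n$ of mass $|\nu|$, put
\[
F_\nu=\int\ell_\theta\,\nu(d\theta),\qquad \delta(\nu)=\tfrac12\E\bigl|F_\nu(z)-|\nu|\bigr|=\E(|\nu|-F_\nu(z))_+ .
\]
The function $F_\nu$ is finite, even and log-convex. If $\nu$ is the law of $\xi$, then $F_\nu$ is the density of $z+\xi$ with respect to $\P_0$.

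Let $\mu_j$ be the law of $bx_j$, let $\mu_I=|I|^{-1}\sum_{j\in I}\mu_j$, and let $\mu=p^{-1}\sum_j\mu_j$. Then $F=F_\mu$ and $\delta=\delta(\mu)$. We write $V_t$ for a sum of $t$ independent draws from $\mu$. We write $W_t=\sum_{i\le t}b_ix_{j_i}$, where the $j_i$ are drawn without replacement. Both are independent of $z$, and
\[
1-\Risk^*=\TV(z,z+W_S).
\]

Part (a) of the first lemma is a variant of the small deviation inequality of Paouris and Valettas \cite{PV}, and uses their method.

\begin{lemma}\label{lemtail}
Let $\delta(\nu)>0$ and $Y=(|\nu|-F_\nu(z))/\delta(\nu)$.
\begin{enumerate}
\item[(a)] We have $\P(Y\ge0.9)\ge0.15$, and $Y$ is stochastically smaller than $7\max(1,\zeta)$. In particular $\E e^Y\le C$.
\item[(b)] If $\nu$ is a finite sum of symmetric measures $\nu_i$, then $\sum\delta(\nu_i)^2\le C\delta(\nu)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply (T1) to the sublevel sets of the convex function $F_\nu$. This shows that $Y$ has the law of $g(\zeta)$ for a concave nondecreasing function $g$. Since $\E Y=0$, Jensen's inequality gives $g(0)\ge0$. Concavity then gives $g(s)\le g(1)\max(1,s)$ for all $s$. As $\E Y_+=1$,
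\[
\bar\Phi(1)g(1)\le1\le g(1)\,\E\max(1,\zeta).
\]
Hence $0.9\le g(1)\le7$. Finally, $\bar\Phi(1)>0.15$.

(b) Let $Y_i=(|\nu_i|-F_{\nu_i}(z))/\delta(\nu)$. Each $e^{Y_i}$ is an even log-concave function of $z$. By (T2) and the inequality $e^u\ge1+u+u_+^2/2$,
\[
C\ge\E e^Y\ge\prod\E e^{Y_i}\ge\prod\Bigl(1+\frac{\delta(\nu_i)^2}{2\delta(\nu)^2}\Bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lemsub}
Let $I$ be a uniformly random set of $m$ indices, and let $\Xi=\delta(\mu_I)/(\delta\sqrt{p/m})$. Then $\E e^{c\Xi^2}\le C$. In particular $\E\Xi\le C$.
\end{lemma}

\begin{proof}
Put $d(I)=m\,\delta(\mu_I)$. Apply Lemma~\ref{lemtail}(b) to $p\mu$, split into $\lfloor p/m\rfloor$ disjoint random sets of size $m$ and a remainder. This gives $\E\,d(I)^2\le Cmp\delta^2$.

All the $\delta(\mu_j)$ are equal, so the case $m=1$ gives $\delta(\mu_j)\le C\delta\sqrt p$. By the triangle inequality, exchanging one element of $I$ changes $d(I)$ by at most $2\delta(\mu_j)$. Azuma's inequality for the $m$ successive draws yields
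\[
\P(d(I)>\E\,d(I)+u)\le\exp\bigl(-cu^2/(mp\delta^2)\bigr),\qquad u\ge0.\qedhere
\]
\end{proof}

We shall use the elementary bound
\begin{equation}\label{sum}
\sum_{k=0}^{t-1}\sqrt{p/(p-k)}\le2t,\qquad t\le p.
\end{equation}

\begin{lemma}\label{lemrepl}
For $t\le p$, we have $\TV(z+V_t,z+W_t)\le Ct\delta\sqrt{t/p}$.
\end{lemma}

\begin{proof}
Interpolate by drawing the first $k$ effects without replacement and the other $t-k$ independently from $\mu$. Passing from $k$ to $k+1$ changes the law of one effect from $\mu$ to $\mu_{J^c}$, where $J=\{j_1,\dots,j_k\}$. For $k=0$ nothing changes. For $k\ge1$ we have $\mu-\mu_{J^c}=(k/p)(\mu_J-\mu_{J^c})$. Convolution does not increase total variation, so this step costs at most
\[
\frac kp\,\E\bigl[\delta(\mu_J)+\delta(\mu_{J^c})\bigr]\le C\delta\,\frac kp\Bigl(\sqrt{p/k}+\sqrt{p/(p-k)}\Bigr)
\]
by Lemma~\ref{lemsub}. Sum over $k<t$ and use (\ref{sum}).
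\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlb}]
The function $t\mapsto\TV(z,z+V_t)$ is subadditive, by the triangle inequality and the contraction just used. It equals $\delta$ at $t=1$, so it is at most $t\delta$. Lemma~\ref{lemrepl} gives the first claim.

For the second, suppose that $S\delta\le T$. Let $K$ be an acceptance region with $\P_0(K)\ge1/2$. Put
\[
q_k=\P(z+W_k\in K),\qquad u_k=\log(e/q_k),\qquad \delta_k=\delta\sqrt{p/(p-k)}.
\]
With $J=\{j_1,\dots,j_k\}$, a change of measure gives
\[
q_{k+1}=\E\bigl[F_{\mu_{J^c}}(z)\,1\{z+W_k\in K\}\bigr].
\]
Let $U=(1-F_{\mu_{J^c}}(z))_+/\delta_k$. By Lemmas \ref{lemtail}(a) and \ref{lemsub}, $U$ is stochastically smaller than a product of two sub-Gaussian variables, so $\E e^{cU}\le C$. Jensen's inequality then gives $\E[U\mid z+W_k\in K]\le Cu_k$. Therefore
\[
q_{k+1}\ge q_k(1-C\delta_ku_k),
\]
and $u_{k+1}\le u_k(1+2C\delta_k)$ as long as $C\delta_ku_k\le1/2$. Now $\sum_{k<S}\delta_k\le2T$ by (\ref{sum}), and $\max_{k<S}\delta_k\le\delta\sqrt S\le T/\sqrt S\to0$. For large $S$, induction gives $u_k\le u_0e^{4CT}$ for all $k\le S$. So the type II error $q_S$ is bounded away from zero.
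\end{proof}

\subsection{Proof of Theorem \ref{thmub}}

For a function $\psi$ on $\R^n$, write
\[
D_x\psi(v)=\tfrac12\bigl(\psi(v+x)+\psi(v-x)\bigr)-\psi(v).
\]
This is nonnegative when $\psi$ is convex.

\begin{lemma}\label{lemesc}
Let $\psi:\R^n\to[0,\infty)$ be even and convex, and let $\xi,\xi_1,\xi_2,\dots$ be i.i.d.\ and symmetric. Let $R\ge1$ and $0<\kappa\le1$. Suppose that $\E\min(1,D_\xi\psi(v))\ge\kappa$ whenever $\psi(v)\le R$. Then for all $w$ and $t$,
\[
\P\bigl(\psi(w+\xi_1+\dots+\xi_t)\le R\bigr)\le6\sqrt{R/(t\kappa)}.
\]
\end{lemma}

\begin{proof}
Let $K=\{\psi\le R\}$. We may assume that it is nonempty, so that it contains $0$. Let $\bar\psi=\min(\psi,2R+2)$. For $v\in K$,
\[
D_x\bar\psi(v)\ge\min(1,D_x\psi(v)).
\]
Indeed, if neither $\psi(v+x)$ nor $\psi(v-x)$ is truncated, the two second differences agree. Otherwise the average of the two values of $\bar\psi$ is at least $R+1$.

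By symmetry of $\xi$, we get $\E\bar\psi(v+\xi)\ge\bar\psi(v)+\kappa$ on $K$. By optional stopping, the walk started at $0$ leaves $K$ after at most $(2R+2)/\kappa\le4R/\kappa$ steps on average. It therefore leaves by time $t_0=\lceil8R/\kappa\rceil\le9R/\kappa$ with probability at least $1/2$. By (T4), it is outside $K$ at time $t_0$ with probability at least $1/4$. Apply (\ref{kleit}) to $\lfloor t/t_0\rfloor$ blocks of $t_0$ steps, conditionally on the remaining steps.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lemkey}
Let $K_0=\{F\le1-\delta/2\}$. Then $\P_0(K_0)\ge0.15$ and $\P(z+V_t\in K_0)\le C/\sqrt{t\delta}$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lemtail}(a). Let $h(v)=\P(z+v\in K_0)$ and $\psi=-\log h$. This function is finite, nonnegative, even and convex. A change of measure gives
\[
e^{\ip\theta v}h(v+\theta)=\E\bigl[\ell_\theta(z+v)\,1\{z+v\in K_0\}\bigr].
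\]
Average this identity over $\pm\theta$ and use the inequality of arithmetic and geometric means. The factors $e^{\pm\ip\theta v}$ cancel. Integrating against the symmetric measure $\mu$, we obtain
\[
\int\sqrt{h(v+\theta)h(v-\theta)}\,\mu(d\theta)\le\E\bigl[F(z+v)\,1\{z+v\in K_0\}\bigr]\le(1-\delta/2)\,h(v).
\]
In other words, for $\xi\sim\mu$ and \emph{every} $v$,
\[
\E\min(1,D_\xi\psi(v))\ge\E\bigl[1-e^{-D_\xi\psi(v)}\bigr]\ge\delta/2 .
\]
Lemma~\ref{lemesc} now gives
\[
\P(z+V_t\in K_0)=\int_0^\infty e^{-R}\,\P(\psi(V_t)\le R)\,dR\le\frac C{\sqrt{t\delta}}\int_0^\infty e^{-R}\sqrt{1+R}\,dR.\qedhere
\]
\end{proof}

We next return to sampling without replacement, and allow larger effects.

\begin{lemma}\label{lemblock}
Let $K$ be symmetric and convex, let $t\le S$, and suppose that $\P(z+V_t\in K)\le\eps$. Under every prior dominating $\pi(S,G)$,
\[
\P(y\in K)\le C\Bigl(\eps+\frac{(t\delta)^{3/2}}{\sqrt{S\delta}}\Bigr)^{1/2}+C\sqrt{t/S}.
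\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lemrepl} and $S\le p$, we have $\P(z+W_t\in K)\le\eps_1^2$, where $\eps_1^2=\eps+C(t\delta)^{3/2}/\sqrt{S\delta}$. The set $K^*=\{v:\P(z+v\in K)\ge\eps_1\}$ is symmetric and convex by (T1). Markov's inequality gives $\P(W_t\in K^*)\le\eps_1$.

Form $m=\lfloor S/t\rfloor$ disjoint blocks of $t$ effects, and condition on all the variables defining $\beta$ except the signs. Call a block good if its sum $\sum\epsilon_i|b_i|x_{j_i}$ lies outside $K^*$ with conditional probability at least $1/2$. A given block fails to be good with probability at most $2\eps_1$. So at least $m/2$ blocks are good, except with probability $4\eps_1$.

For a good block, (T4) shows that $\sum\epsilon_iB_ix_{j_i}$ lies outside $K^*$ with conditional probability at least $1/4$. The blocks are conditionally independent. Hence (\ref{kleit}) gives $\P(X\beta\in K^*)\le4\eps_1+C/\sqrt m$. Finally, $\P(y\in K)\le\eps_1+\P(X\beta\in K^*)$.
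\end{proof}

The set $K_0$ has only constant probability under the null. Ehrhard's inequality upgrades this; see \cite{GMRS,PV} for related uses of it.

\begin{lemma}\label{lem01}
Let $U$ be a random vector independent of $z$. If $\P_0(K)\ge0.15$ and $\P(z+U\in K)\le\eps$, then $1-\TV(z,z+U)\le C\eps^{1/10}$.
\end{lemma}

\begin{proof}
Let $L=\E\,\ell_U$ be the likelihood ratio, which is log-convex. Put $u=20\eps$, which we may assume to be small. Markov's inequality gives $\P_0(L\le u)\ge0.15-0.05$ and $\P_0(L\le1/u)\ge1-u$. Moreover
\[
\tfrac23\{L\le u\}+\tfrac13\{L\le1/u\}\subset\{L\le u^{1/3}\}.
\]
By (T1), $\P_0(L>u^{1/3})\le\bar\Phi\bigl(\tfrac13\bar\Phi^{-1}(u)-1\bigr)\le Cu^{1/10}$. The test that rejects when $L>u^{1/3}$ has type II error at most $u^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmub}]
For the second bound we may assume that $T=S\delta$ is large. Take $t=\lceil T^{1/4}/\delta\rceil$. Lemmas \ref{lemkey} and \ref{lemblock} give $\P(y\in K_0)\le CT^{-1/16}$, and Lemma~\ref{lem01} gives $\Risk^*\le CT^{-1/160}$.

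For the first bound, Lemmas \ref{lemkey} and \ref{lem01} show that $\TV(z,z+V_t)\ge1/2$ once $t\delta\ge C$. By subadditivity, $\TV(z,z+V_t)\ge c_1t\delta$ whenever $t\delta\le1$, for a numerical constant $c_1>0$. Take
\[
t=\max\bigl(1,\lfloor c_2\min(S,1/\delta)\rfloor\bigr)
\]
with $c_2$ small. Then $\TV(z,z+W_t)\ge c\min(1,S\delta)$. For $t=1$ this holds because the distance equals $\delta$. For $t>1$ it follows from Lemma~\ref{lemrepl}, since $t/p\le c_2$.

It remains to pass from $t$ to $S$. The distance $\TV(z,z+W_t)$ is attained on the symmetric convex set $K$ where the likelihood ratio is at most $1$. The function $g(v)=\P_0(K)-\P(z+v\in K)$ is nonnegative, and its sublevel sets are symmetric and convex. Condition on the positions and sizes of the effects, apply (T4) to each sublevel set, and integrate. This gives
\[
\TV(z,z+W_S)\ge\E g(W_S)\ge\tfrac12\E g(W_t)=\tfrac12\TV(z,z+W_t).\qedhere
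\]
\end{proof}

\subsection{Proofs of Theorems \ref{thmtest} and \ref{thmadapt}}

We must raise the level $1-\delta/2$ in Lemma~\ref{lemkey} to $1+M\delta$. We use the representation
\begin{equation}\label{DF}
D_xF(w)=\int\ell_\theta(w)\bigl(\cosh\ip\theta x-1\bigr)\,\mu(d\theta),
\end{equation}
which is even and convex in $w$ and in $x$ separately.

\begin{lemma}\label{lemD}
For $M\ge1$, we have $\P(D_{V_t}F(z)\le M\delta)\le C(M/t\delta)^{1/4}$.
\end{lemma}

\begin{proof}
Fix $v$. If $D_vF(z)\le0.4\delta$ and $F(z)\le1-0.9\delta$, then one of $z\pm v$ lies in $K_0$. Both conditions define symmetric convex sets. By (T2) and Lemma~\ref{lemtail}(a),
\[
0.15\,\P(D_vF(z)\le0.4\delta)\le2\,\P(z+v\in K_0).
\]
Lemma~\ref{lemkey} gives $\P(D_{V_s}F(z)\le0.4\delta)\le C/\sqrt{s\delta}$ for every $s$. Hence, outside a set of values of $z$ of probability $C/\sqrt{s\delta}$, the function $\psi(v)=D_vF(z)/(0.4\delta)$ satisfies $\P(\psi(V_s)\ge1\mid z)\ge1/2$.

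Fix such a $z$. By (\ref{DF}) and the identity
\[
\tfrac12\bigl(\cosh(a+u)+\cosh(a-u)\bigr)-\cosh a=\cosh a\,(\cosh u-1),
\]
we have $D_x\psi(v)\ge\psi(x)$ for all $v$ and $x$. So Lemma~\ref{lemesc} applies with steps distributed as $V_s$, with $\kappa=1/2$ and $R=2.5M$. For $s\le t$ we obtain
\[
\P(D_{V_t}F(z)\le M\delta)\le C/\sqrt{s\delta}+C\sqrt{Ms/t}.
\]
We may assume that $t\delta\ge4M$. Take $s=\lceil\delta^{-1}\sqrt{t\delta/M}\rceil$.
\end{proof}

We also need a version of (T3) in which the barycenters are only close.

\begin{lemma}\label{lembar}
Let $K_1,K_2$ be convex sets with $\P_0(K_i)\ge q$. If their Gaussian barycenters satisfy $\|m_1-m_2\|\le q/10$, then $\P_0(K_1\cap K_2)\ge q^2/6$.
\end{lemma}

\begin{proof}
Gr\"unbaum's inequality for log-concave measures \cite{LV} says that a half-space containing the barycenter has probability at least $1/e$. A slab of width $q/10$ has Gaussian measure at most $q/10$. So every half-space $H$ with $m_1$ on its boundary satisfies
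\[
\P_0(K_2\cap H)\ge q/e-q/10\ge q/4 .
\]

Let $\omega(u)=\P(|\zeta|\le1+u)$ and $\Omega(u)=\int_{-\infty}^u\omega$, so that $\Omega(u)\ge\omega(0)u_+$. The function
\[
s\mapsto\E\bigl[\Omega(\ip s{z-m_1});\,z\in K_2\bigr]
\]
is differentiable and tends to infinity with $\|s\|$. At a minimizer $s$, we have $\E[(z-m_1)\,\omega(\ip s{z-m_1});\,z\in K_2]=0$. Therefore the convex set
\[
\tilde K_2=\{(w,u)\in K_2\times\R:\ |u|\le1+\ip s{w-m_1}\}
\]
has Gaussian barycenter $(m_1,0)$. Its measure is at least $\omega(0)q/4\ge q/6$. Apply (T3) in $\R^{n+1}$ to $K_1\times\R$ and $\tilde K_2$, whose intersection lies in $(K_1\cap K_2)\times\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtest}]
The type I bound is Markov's inequality, since $\E(F(z)-1)_+=\delta$.

Let $K=\{F\le1+M\delta\}$ and $\psi(v)=-\log\P(z+v\in K)$. This function is even and convex. Differentiating shows that $-\nabla\psi(v)$ is the Gaussian barycenter of $K-v$, and that $\nabla^2\psi\preceq I$. For such a function,
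\[
\psi(v')\ge\psi(v)+\ip{\nabla\psi(v)}{v'-v}+\tfrac12\|\nabla\psi(v')-\nabla\psi(v)\|^2 .
\]
Adding the cases $v'=v\pm x$ gives
\begin{equation}\label{coco}
\|\nabla\psi(v+x)-\nabla\psi(v-x)\|^2\le8D_x\psi(v).
\end{equation}

Fix $R\ge1$, and put $q=e^{-2R-2}$, $\eps=q^2/800$ and $M'=M+12/q^2$. We claim that
\begin{equation}\label{claim}
\psi(v)\le R\ \text{ and }\ D_x\psi(v)\le\eps\qquad\Longrightarrow\qquad\P(D_xF(z)\le M'\delta)\ge q^2/12 .
\end{equation}
Under these hypotheses $\psi(v\pm x)\le2R+2$, because $\psi\ge0$. So the two sets $K-(v\pm x)$ have measure at least $q$. By (\ref{coco}), their barycenters are within $q/10$ of each other. By Lemma~\ref{lembar}, both points $z+v\pm x$ lie in $K$ with probability at least $q^2/6$. On that event,
\[
F(z+v)+D_xF(z+v)\le1+M\delta .
\]
By the inequalities of Anderson and Markov, $\P(F(z+v)\le1-12\delta/q^2)\le q^2/12$. Hence $\P(D_xF(z+v)\le M'\delta)\ge q^2/12$. A second use of Anderson's inequality removes $v$ and proves (\ref{claim}).

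By Lemma~\ref{lemD} and Markov's inequality, there is an $s$ with $s\delta\le C_RM$ such that the conclusion of (\ref{claim}) fails for $x=V_s$ with probability at least $1/2$. Here $C_R$ depends only on $R$. Thus Lemma~\ref{lemesc} applies to $\psi$ with steps distributed as $V_s$ and with $\kappa=\eps/2$. For every $k$,
\[
\P(z+V_{ks}\in K)\le e^{-R}+C\sqrt{R/(k\eps)}.
\]
Choose $R$ and then $k$, depending only on $\eta$, to make the right side as small as required. Apply Lemma~\ref{lemblock} with $t=ks$. Since $t\delta\le kC_RM$, the other terms in that lemma are small when $S\delta\ge C_\eta M^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmadapt}]
Let $k_p=\lceil\log_2p\rceil$. The type I error is at most $k_p/(\log p)^2\to0$.

By the definition of $a_k$, we have $\delta(a)\le2^{-k}$ for $a\le a_k$. The triangle inequality gives $\delta(X,G)\le\E\,\delta(|b|)$. Therefore
\[
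(\log p)^8\le S\,\delta(X,G)\le1+\sum_{k=1}^{k_p}2^{1-k}S\,\P(|b|\ge a_k).
\]
So $2^{-k}S\,\P(|b|\ge a_k)\ge c(\log p)^7$ for some $k$. The number $S'$ of effects with $|b_i|\ge a_k$ is binomial, and $S'\delta(a_k)\ge c(\log p)^7$ with probability tending to $1$. Given the $|b_i|$, the prior dominates SFEM with $S'$ effects of amplitude $a_k$. Apply Theorem~\ref{thmtest} with $M=(\log p)^2$.
\end{proof}

\subsection{Proofs of Theorems \ref{thmortho} and \ref{thmweak} and of Proposition \ref{prpdense}}

\begin{proof}[Proof of Theorem \ref{thmortho}]
Let $\delta=\delta(X,G)$ and $Y_j=(1-f(x_j^Tz))/(p\delta)$. Lemma~\ref{lemtail}(a) and (T2) give $C\ge\E e^{\sum Y_j}\ge\prod\E e^{Y_j}$. (The special case of (T2) due to \v Sid\'ak and Khatri suffices here.) The product equals $\E e^{\sum Y_j'}$, where the $Y_j'$ are independent and have the same laws as the $Y_j$. This is the corresponding expectation for the design $I_p$. By $e^u\ge1+u+u_+^2/2$, it is at least $1+\delta(I_p,G)^2/(2\delta^2)$. The first claim follows.

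For the second, choose $\alpha'\in(\alpha,1)$ with $r>\rho^*(\alpha')$, or with $\tau>\rho^*_{\rm rand}(\alpha')$. For the design $I_p$ with $p^{1-\alpha'}$ effects, a powerful sequence of tests exists \cite[Theorem~1]{ACP}. Theorem~\ref{thmlb} then forces $p^{1-\alpha'}\delta(I_p,G)\ge c$ for large $p$. Hence $S\delta\ge cp^{\alpha'-\alpha}$, and Theorem~\ref{thmadapt} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prpdense}]
Let $N=\|\Sigma\|_F=\|XX^T\|_F$ and $s_j=x_j^TXX^Tx_j$. Then $s_j\le N$ and $\sum s_j=N^2$.

Let $Q=\mathcal N(0,I-B)$ with $B=XX^T/(2N)$. The eigenvalues of $B$ lie in $[0,1/2]$, so the relative entropy of $Q$ with respect to $\P_0$ is at most $\|B\|_F^2/2=1/8$. The variational formula for entropy and Lemma~\ref{lemtail}(a) give $\E_Q(1-F)\le C\delta$. Since $\E_Q\ell_\theta=\exp(-\theta^TB\theta/2)$,
\begin{equation}\label{quad}
\delta\ge\frac cp\sum_j\E\bigl[1-e^{-b^2s_j/(4N)}\bigr]\ge\frac cp\sum_j\E\min(1,b^2s_j/N).
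\end{equation}
As $s_j/N\le1$, this is at least $c\,\bar\gamma\,\E\min(1,b^2)$.

In the other direction, let $u,u'$ be standard normal with correlation $\sigma$. Then
\begin{equation}\label{second}
\E f(u)f(u')=\E\cosh(\sigma bb').
\end{equation}
This equals $\cosh(\sigma A^2)$ in SFEM. It equals $(1-\sigma^2\tau^4)^{-1/2}$ in SREM, provided that $|\sigma|\tau^2<1$. So $4\delta^2\le\operatorname{Var}F(z)\le A^4\bar\gamma^2$ if $A\le1$, and likewise with $\tau$ if $\tau^2\le1/2$.

The last statements follow from Corollary~\ref{cormain}. For larger $A$ or $\tau$, note that $S\delta$ and the stated criterion are both at least $cS\bar\gamma\ge cp^{1/2-\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmweak}]
In this proof, constants may depend on $r$, on $\tau$ and on the bound for $\gamma\log p$. Put $\Lambda=\log p$ in SFEM and $\Lambda=1$ in SREM. By Corollary~\ref{cormain}, it suffices to show that
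\begin{equation}\label{goal}
c\Lambda\bar\gamma\le\delta\le C\Lambda\bar\gamma+o(1/S).
\end{equation}

\emph{Upper bound.} We truncate, as in \cite{Ing}. Let $T=\sqrt{2\log p}$, $f_0(u)=f(u)1\{|u|\le T\}$ and $f_1=f-f_0$. Then
\[
2\delta\le2\E f_1(\zeta)+\Bigl(p^{-2}\sum_{j,k}v(\sigma_{jk})\Bigr)^{1/2},
\]
where $v(\sigma)$ is the covariance of $f_0(u)$ and $f_0(u')$ at correlation $\sigma$.

Since $f_0$ is even, its Hermite expansion shows that $v$ is a power series in $\sigma^2$ with nonnegative coefficients and no constant term. For $|\sigma|\le\sigma_0\le1$, it follows from $0\le f_0\le f$ and (\ref{second}) that
\[
v(\sigma)\le(\sigma/\sigma_0)^2v(\sigma_0)\le(\sigma/\sigma_0)^2\,\E\cosh(\sigma_0bb').
\]
In SFEM, take $\sigma_0=\max(\gamma,1/\log p)$. In SREM, take $\sigma_0=\min(1,1/(2\tau^2))$. In both cases $v(\sigma)\le C\Lambda^2\sigma^2$ for $|\sigma|\le\gamma$ and large $p$. At most $p\Delta$ pairs remain, and each contributes at most $\E f_0(\zeta)^2$. Thus
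\[
\delta\le C\Lambda\bar\gamma+\E f_1(\zeta)+\bigl(\Delta\,\E f_0(\zeta)^2/p\bigr)^{1/2}.
\]
We now show that the last two terms are at most $p^{-\lambda+o(1)}$ for some $\lambda>1-\alpha$.

In SFEM,
\[
\E f_1(\zeta)=\P(|A+\zeta|>T)\le2p^{-(1-\sqrt r)^2},\qquad \E f_0(\zeta)^2\le e^{A^2}\P(|2A+\zeta|\le T).
\]
The second quantity is at most $p^{2r}$, and at most $p^{2r-(2\sqrt r-1)^2}$ if $r\ge1/4$. So we may take $\lambda=1/2-r$ for $r\le1/4$, and $\lambda=(1-\sqrt r)^2$ for $r\ge1/4$. Then $\lambda>1-\alpha$ because $r<\rho^*(\alpha)$.

In SREM, $f(u)=(1+\tau^2)^{-1/2}\exp\bigl(\tau^2u^2/(2+2\tau^2)\bigr)$, so
\[
\E f_1(\zeta)\le2p^{-1/(1+\tau^2)},\qquad \E f_0(\zeta)^2\le2T\max\bigl(1,p^{(\tau^2-1)/(\tau^2+1)}\bigr).
\]
We may take $\lambda=\min(1/2,1/(1+\tau^2))$. This exceeds $1-\alpha$ because $\alpha>1/2$ and $\tau<\rho^*_{\rm rand}(\alpha)$.

\emph{Lower bound.} In SREM this is Proposition~\ref{prpdense}. In SFEM, fix $\Gamma\ge1$ with $\gamma A^2\le\Gamma$. In the notation of (\ref{quad}), let $H=\{j:A^2s_j>4\Gamma N\}$. Since $\sum s_j=N^2$, we have $|H|\le A^2N/(4\Gamma)$. Let $X_H$ be the matrix of the columns in $H$. By the Cauchy--Schwarz inequality,
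\[
\sum_{j\in H}s_j=\operatorname{tr}(X_HX_H^TXX^T)\le\|X_H^TX_H\|_F\,N\le\bigl(\gamma|H|+\sqrt{\Delta|H|}\bigr)N .
\]
Here $\gamma|H|\le N/4$. Also $\sqrt{\Delta|H|}=o(N)$, because $N\ge\sqrt p$. So $\sum_{j\notin H}s_j\ge N^2/2$ for large $p$. For $j\notin H$, we have $\min(1,A^2s_j/N)\ge A^2s_j/(4\Gamma N)$. Now (\ref{quad}) gives $\delta\ge cA^2N/p$, which completes the proof of (\ref{goal}).
\end{proof}

\end{document}
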